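\documentclass[12pt]{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Balanced subdivisions and welds on surfaces]{A short proof that balanced subdivisions and welds do not suffice on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Murai and Suzuki that every closed surface has two balanced triangulations which cannot be connected by balanced stellar subdivisions and welds. More precisely, we show that a balanced triangulation with no two adjacent vertices of degree $4$ is the unique smallest one among the triangulations connected to it by these operations.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Alexander \cite{Al} and Pachner \cite{Pa} say that stellar moves, and also bistellar flips, connect any two PL-homeomorphic closed combinatorial manifolds. Izmestiev, Klee and Novik \cite{IKN} found a version of Pachner's theorem for balanced manifolds. They asked whether Alexander's theorem also has such a version, in terms of the balanced stellar subdivisions that go back to Fisk (see \cite[\S 2.5]{IKN}). Murai and Suzuki \cite{MS} showed that the answer is negative for every closed surface. The purpose of this paper is to give a simpler proof of their result.

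We first recall the definitions. Surfaces are connected. A \emph{triangulation} of a closed surface $F^2$ is a simplicial complex homeomorphic to $F^2$, and its triangles are called \emph{faces}. It is \emph{balanced} if its graph is $3$-colorable. There are two \emph{balanced subdivisions}.
\begin{itemize}
\item A \emph{BE-subdivision} of an edge $uv$ replaces the two faces $xuv$, $yuv$ on this edge with the six faces
\begin{equation}\label{eq:six}
xup,\quad xpq,\quad xqv,\quad yup,\quad ypq,\quad yqv,
\end{equation}
where $p$ and $q$ are new vertices.
\item A \emph{BT-subdivision} of a face $yuv$ replaces it with the other seven faces of an octahedron, namely the faces \eqref{eq:six} and $xuv$, where $p$, $q$ and $x$ are new vertices.
\end{itemize}
Their inverses, the \emph{BE-weld} and the \emph{BT-weld}, are the \emph{balanced welds} (see Figure~\ref{fig:moves}). A weld is permitted only if its result is a triangulation.

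\begin{theorem}[Murai and Suzuki {\cite[Theorem 1.1]{MS}}]\label{thm:main}
Every closed surface $F^2$ has two balanced triangulations that are not connected by any sequence of balanced subdivisions and welds.
\end{theorem}

The proof in \cite{MS} deletes one color class and translates the moves into six operations on abstract bipartite graphs. It then shows, by examining about a dozen configurations, that the three decreasing operations can be eliminated from any sequence starting at a graph of minimum degree at least $3$.

We keep the strategy of \cite{MS}, which is to show that a suitable triangulation is the smallest in its class by changing the order of moves. The new point is to stay on the surface and allow multiple edges. A BT-weld then becomes a BE-weld followed by the removal of a vertex of degree $2$. Moreover, reductions made in separate places always commute, and only three overlapping configurations have to be checked. No translation to bipartite graphs is needed. The argument gives Theorem~\ref{thm:min}, which also contains the stronger form \cite[Theorem 3.1]{MS} of Theorem~\ref{thm:main}.

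Two ingredients are borrowed. Our induction is the one behind Newman's diamond lemma \cite{Ne}. The complexes with multiple edges are dual to the edge-colored graphs of crystallization theory \cite{FGG}, where removing a vertex of degree $2$ is a dipole cancellation. Gurau and Schaeffer \cite{GS} call the analogous operation in higher dimensions a melon removal, and prove that it leads to a unique core. No result of these papers is assumed below.

In Section~\ref{sect:op} we define the two reductions and prove the key lemma. In Section~\ref{sect:proof} we deduce Theorem~\ref{thm:main}.

\section{Operations for colored complexes}\label{sect:op}

Take finitely many triangles, each with corners colored $1,2,3$, and glue their sides in pairs so that the colors match. If the resulting closed surface is connected, we call it, with its vertices, edges and faces, a \emph{colored complex}. Multiple edges may occur, but loops cannot. The \emph{degree} of a vertex is the number of faces containing it. We consider complexes up to isomorphism, allowing the colors to be permuted.

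A balanced triangulation is a colored complex with no vertex of degree $2$. It has at least eight faces, since it has at least two vertices of color $1$, each of degree at least $4$.

Let $K$ be a colored complex with more than four faces. In $K$, \emph{two vertices of degree $2$ are never adjacent, and two vertices of degree $4$ are joined by at most one edge}. Otherwise the two vertices would lie in the same two or four faces. Every side of these faces contains one of the two vertices, so these faces would be glued only to each other and would form all of $K$.

A \emph{site} of $K$ is a set $A$ of vertices of one of the following two types. In each case we define a colored complex $K/A$ with fewer faces, the \emph{reduction} of $K$ at $A$.
\begin{itemize}
\item[(D)] $A=\{p\}$, where $p$ has degree $2$. The two faces at $p$ form a digon, whose sides are distinct edges because $K$ has other faces. Delete the interior of the digon and identify its two sides.
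\item[(E)] $A=\{p,q\}$, where $p$ and $q$ are adjacent and both have degree $4$. Exactly six faces meet $A$. We label them as in \eqref{eq:six}; they form a quadrilateral $xuyv$. Replace them with two faces $xuv$ and $yuv$ sharing a new edge $uv$, even if $u$ and $v$ are already adjacent.
\end{itemize}
In (E) it may happen that $x=y$, or that sides of the quadrilateral are glued to each other. All such identifications are kept. By convention, a complex with at most four faces has no sites. We say that $K$ \emph{reduces to} $L$ if a possibly empty sequence of reductions turns $K$ into $L$.

A BE-weld is a reduction of type (E). A BT-weld is the reduction at $\{p,q\}$, which leaves $x$ with degree $2$, followed by the reduction at $\{x\}$.

\begin{figure}[ht]
\centering
\newcommand{\figlow}{\draw (-1.5,0) node[left]{$u$} -- (0,-.9) node[below]{$y$} -- (1.5,0) node[right]{$v$};}
\newcommand{\figup}{\draw (-1.5,0) -- (0,.9) node[above]{$x$} -- (1.5,0) -- cycle;}
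\newcommand{\figin}{\draw (0,.9) -- (-.5,0) node[above left,inner sep=1pt]{$p$} -- (0,-.9) -- (.5,0) node[above right,inner sep=1pt]{$q$} -- cycle;}
\newcommand{\figlid}{\draw (-1.5,0) .. controls (-1.3,2.1) and (1.3,2.1) .. (1.5,0);}
\begin{tikzpicture}[scale=.8,font=\scriptsize]
\begin{scope}[shift={(2.6,3.4)}] \figlow\figup\figin \end{scope}
\draw[->] (4.8,3.4) -- node[above]{(E)} (5.6,3.4);
\begin{scope}[shift={(7.8,3.4)}] \figlow\figup \end{scope}
\begin{scope} \figlow\figup\figin\figlid \end{scope}
\draw[->] (2.2,0) -- node[above]{(E)} (3,0);
\begin{scope}[shift={(5.2,0)}] \figlow\figup\figlid \end{scope}
\draw[->] (7.4,0) -- node[above]{(D)} (8.2,0);
\begin{scope}[shift={(10.4,0)}] \figlow\figlid \end{scope}
\end{tikzpicture}
\caption{A BE-weld (top), and a BT-weld as two reductions (bottom).}
\label{fig:moves}
\end{figure}

\begin{lemma}\label{lem:key}
Let $G$ be a balanced triangulation in which no two vertices of degree $4$ are adjacent, and let $A$ be a site of a colored complex $K$. Then $K$ reduces to $G$ if and only if $K/A$ does.
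\end{lemma}

\begin{proof}
The ``if'' part is clear. We prove the converse by induction on the number of faces of $K$. Suppose that $K$ reduces to $G$, and call a site $B$ of $K$ \emph{good} if $K/B$ reduces to $G$. Since $G$ has no site, $K\ne G$, so some site is good. In particular, $K$ has at least ten faces, and each of its reductions has more than four.

It suffices to show that, for any two distinct sites $A$ and $B$, one is good if and only if the other is. This holds whenever $K/A$ and $K/B$ reduce to a common complex $L$, since by the induction hypothesis each of them reduces to $G$ exactly when $L$ does.

If no face meets both $A$ and $B$, then the two reductions modify disjoint sets of faces. Each of $A$ and $B$ remains a site after reducing at the other, and $(K/A)/B=(K/B)/A$.

So assume that some face meets both $A$ and $B$. As vertices of degree $2$ are not adjacent, we may assume that $A=\{p,q\}$ has type (E), with the notation of \eqref{eq:six}.

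\medskip
\noindent[Case 1] \emph{$B$ has type {\rm(D)}.} Each of $x$ and $y$ lies in at least three faces, so by symmetry $B=\{u\}$. Reducing at $\{u\}$ removes $xup$ and $yup$ and leaves $p$ with degree $2$. Reducing next at $\{p\}$ removes $xpq$ and $ypq$. The result is $K/A$, with $q$ in the role of $u$.

\medskip
\noindent[Case 2] \emph{$B$ has type {\rm(E)} and shares a vertex with $A$.} By symmetry, $B=\{p,u\}$ or $B=\{p,x\}$.

If $B=\{p,u\}$, then the faces meeting $A\cup B$ are the eight faces joining the edges of a walk $wupqv$ to $x$ and to $y$. Either reduction just shortens this walk from four edges to two, so $K/A=K/B$.

If $B=\{p,x\}$, then $x$ has degree $4$. Thus $x\ne y$, since otherwise $x$ would lie in all six faces \eqref{eq:six}, and the fourth face at $x$ is $xuv$. The seven faces meeting $\{p,q,x\}$ therefore form a BT-subdivided triangle, which is symmetric in $p$, $q$ and $x$. Both $(K/A)/\{x\}$ and $(K/B)/\{q\}$ are obtained by replacing it with a single face, so they are equal.

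\medskip
\noindent[Case 3] \emph{$B$ has type {\rm(E)} and is disjoint from $A$.} Choose adjacent vertices $a\in A$ and $b\in B$. Then $\{a,b\}$ is a site sharing a vertex with each of $A$ and $B$, and we apply Case 2 twice.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Let $T$ be any triangulation of $F^2$. Its barycentric subdivision $\operatorname{sd}T$ is balanced, as we see by coloring each barycenter by the dimension of its simplex. A vertex of $T$ has degree at least $6$ in $\operatorname{sd}T$, and the barycenter of a face has degree $6$. So the vertices of degree $4$ are the midpoints of edges, and no two of them are adjacent.

Thus $G=\operatorname{sd}(\operatorname{sd}T)$ satisfies the hypothesis of the following theorem, while $G'=\operatorname{sd}T$ is a balanced triangulation of $F^2$ with fewer faces. Theorem~\ref{thm:main} follows.

\begin{theorem}\label{thm:min}
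Let $G$ be a balanced triangulation of a closed surface in which no two vertices of degree $4$ are adjacent. If $G'$ is obtained from $G$ by balanced subdivisions and welds, then either $G'$ is isomorphic to $G$ or $G'$ has more faces than $G$.
\end{theorem}

\begin{proof}
Every balanced weld consists of one or two reductions. By Lemma~\ref{lem:key}, the property of reducing to $G$ is therefore preserved by balanced welds and by their inverses. Since $G$ has this property, so does $G'$. Finally, every reduction decreases the number of faces.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:min}, two non-isomorphic triangulations that both satisfy its hypothesis are never connected by balanced subdivisions and welds. In particular, the iterated barycentric subdivisions of $T$ lie in infinitely many different classes.
\end{remark}

\begin{remark}
Let $H$ be a bipartite graph embedded on $F^2$ with every face bounded by a cycle, and let $S(H)$ be the balanced triangulation obtained by coning off each face. If $H$ has minimum degree at least $3$, then its vertices have degree at least $6$ in $S(H)$, and the added vertices are pairwise non-adjacent. Hence Theorem~\ref{thm:min} applies to $S(H)$. This recovers \cite[Theorem 3.1]{MS}, which says that two such triangulations are connected only if they are isomorphic. It also recovers the refinement in \cite[Remark 3.3]{MS}, where the degree condition is dropped for the graph with fewer or equally many edges, because $S(H)$ has twice as many faces as $H$ has edges.
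\end{remark}

We end with a question suggested by the proof.

\begin{question}
Can colored complexes be used in the same way to extend Theorem~\ref{thm:main} to closed combinatorial manifolds of dimension at least $3$?
\end{question}

\begin{thebibliography}{FGG}

\bibitem[Al]{Al}
J. W. Alexander, The combinatorial theory of complexes, \emph{Ann. of Math.} \textbf{31} (1930), 292--320.

\bibitem[FGG]{FGG}
M. Ferri, C. Gagliardi and L. Grasselli, A graph-theoretical representation of PL-manifolds: a survey on crystallizations, \emph{Aequationes Math.} \textbf{31} (1986), 121--141.

\bibitem[GS]{GS}
R. Gurau and G. Schaeffer, Regular colored graphs of positive degree, arXiv:1307.5279.

\bibitem[IKN]{IKN}
I. Izmestiev, S. Klee and I. Novik, Simplicial moves on balanced complexes, arXiv:1512.04384.

\bibitem[MS]{MS}
S. Murai and Y. Suzuki, Balanced subdivisions and flips on surfaces, arXiv:1701.08060.

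\bibitem[Ne]{Ne}
M. H. A. Newman, On theories with a combinatorial definition of ``equivalence'', \emph{Ann. of Math.} \textbf{43} (1942), 223--243.

\bibitem[Pa]{Pa}
U. Pachner, P.L. homeomorphic manifolds are equivalent by elementary shellings, \emph{European J. Combin.} \textbf{12} (1991), 129--145.

\end{thebibliography}

\end{document}
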